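\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{con}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Gl}{\mathbf{GL}}
\newcommand{\hT}{\hat T}
\newcommand{\hX}{\hat X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hess}{Hess}

\title{Legendrian subvarieties with large torus actions}
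\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth non-linear Legendrian subvariety of $\P^{2n-1}$ preserved by a torus of rank at least $7$ is either a projected linear section of a line times a quadric, or the $27$-dimensional $E_7$-variety. In dimension at least two we also list all smooth Legendrian subvarieties preserved by a torus of rank greater than half their dimension. Neither threshold can be lowered.
\end{abstract}

\section{Introduction}

This article is about the tori which can act on a smooth Legendrian variety. We begin with the terminology.

\begin{defin}
Fix a complex symplectic vector space $(V,\omega)$ of dimension $2n$. An irreducible subvariety $X\subset\P(V)$ is \emph{Legendrian} if the smooth locus of its affine cone $\hX$ is Lagrangian. Its dimension is then $m:=n-1$. The \emph{rank} $\rk X$ is the largest dimension of a torus in $\P\Gl(V)$ which preserves $X$.
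\end{defin}

Buczy\'nski \cite{toric} classified the smooth, equivariantly embedded toric Legendrian varieties of dimension $m\ge2$. The non-linear ones, for which $\rk X=m$, are $\P^1\times Q_1$, $\P^1\times Q_2$ and the del Pezzo surface of degree $6$. Here $Q_k$ denotes the smooth quadric of dimension $k$.

The basic examples with a large group are the homogeneous \emph{subadjoint varieties}, see \cite{LM}. These are the twisted cubic, the products $\P^1\times Q_{m-1}$, and
$$
Gr_L(3,6),\qquad Gr(3,6),\qquad \mathbb S_6,\qquad E_7/P_7,
$$
of dimensions $6,9,15,27$ and ranks $3,5,6,7$. More examples come from the following construction of \cite{hyperplane}.

\begin{defin}
Let $Y\subset\P(\widetilde V)$ be Legendrian and let $I\subset \widetilde V$ be an isotropic subspace of dimension $c\ge0$. Suppose that the scheme $Y\cap\P(I^\perp)$ is smooth, irreducible and of codimension $c$ in $Y$, and that projection from $\P(I)$ embeds it in $\P(I^\perp/I)$. The image is a Legendrian variety, which we call a \emph{reduction of $Y$ of codimension $c$}.
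\end{defin}

For instance, $\P^1\times Q_m$ has a unique reduction of codimension one. It is the blow up of $Q_m$ along a smooth linear section of codimension two, and we denote it by $B_m$. The del Pezzo surface above is $B_2$. We expect that a large torus leaves no other possibilities:

\begin{con}\label{conjecture}
A smooth non-linear Legendrian variety of rank at least $4$ is a reduction of a subadjoint variety.
\end{con}

We prove this when the rank is at least $7$, and also when it exceeds $m/2$.

The earlier classification results ask for much more symmetry. Besides the toric case, they treat homogeneous varieties \cite{LM}, varieties cut out by quadrics \cite{quadrics}, or a condition on the isotropy representation \cite{hwangsub}. The monograph \cite{thesis} surveys the subject. The hypothesis of our first theorem does not involve the dimension at all.

\begin{theo}\label{main_seven}
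Let $X\subset\P^{2n-1}$ be a smooth non-linear Legendrian variety with $\rk X\ge7$. Then $X$ is a reduction of some $\P^1\times Q_k$, or $X=E_7/P_7\subset\P^{55}$. In particular, if $\rk X\ge 8$, then $X$ is a quadric fibration over $\P^1$.
\end{theo}

The variety $\mathbb S_6$ shows that $7$ cannot be replaced by $6$. The second theorem contains the toric classification as the case $\rk X=m$.

\begin{theo}\label{main_half}
A smooth non-linear Legendrian variety $X$ of dimension $m\ge2$ has $\rk X>m/2$ if and only if it is projectively equivalent to one of:
\begin{itemize}
\item $\P^1\times Q_{m-1}$, of rank $\lfloor (m+3)/2\rfloor$,
\item $B_m$, of rank $\lfloor (m+2)/2\rfloor$,
\item $Gr(3,6)\subset\P^{19}$, of dimension $9$ and rank $5$.
\end{itemize}
For every $m\ge2$, the smooth Legendrian varieties of dimension $m$ and rank $\lfloor m/2\rfloor$ have infinitely many topological types.
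\end{theo}

Both rest on a dichotomy which holds in the whole range of the conjecture.

\begin{theo}\label{main_dichotomy}
Let $X$ be a smooth non-linear Legendrian variety of dimension $m$ and rank $r\ge4$, with hyperplane class $L$. Then either $X$ is a reduction of some $\P^1\times Q_k$, or $-K_X=(m+1-q)L$ for an integer $q$ such that $1\le q\le m/2$ and
\begin{equation}\label{inequality}
r\,\big(m+(q-1)^2\big)\le m(m+1).
\end{equation}
\end{theo}

Equality holds in \eqref{inequality} for $Gr(3,6)$, $\mathbb S_6$ and $E_7/P_7$, where $q=4,6,10$.

In section \ref{section_actions} we show that each face of the weight polytope carries a linear space or a smooth variety with smooth dual. Section \ref{section_reductions} recognises the reductions of $\P^1\times Q_k$ from a single face. Theorems \ref{main_dichotomy} and \ref{main_seven} are proved in section \ref{section_large}, and theorem \ref{main_half} in section \ref{section_half}. The use of the weight polytope goes back to \cite{toric}. For the method of restricting to the fixed components attached to its faces see \cite{BW}.

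\section{Torus actions on a Legendrian variety}\label{section_actions}

From here on $X\subset\P(V)$ is a smooth non-linear Legendrian variety of dimension $m=n-1\ge2$.

\subsection{Results from projective geometry}

Let $Y\subset\P^N$ be smooth and irreducible of dimension $d$, with hyperplane class $H$, dual variety $Y^\vee$ and secant variety $\Sec Y$. We use the following theorems.
\begin{itemize}
\item[(Z1)] If $Y$ is not linear, then its Gauss map is finite and $\dim Y^\vee\ge d$ \cite{zak}.
\item[(Z2)] If $Y$ is non degenerate and $\Sec Y\ne\P^N$, then $\dim\Sec Y\ge\frac32d+1$. If in addition $N=\frac32d+2$, then $Y$ is one of the four Severi varieties \cite{zak}.
\item[(FH)] If the tangent variety of $Y$ has dimension less than $2d$, then it equals $\Sec Y$ \cite{FH}.
\item[(BL)] If $2d-N\ge2$, then $\Pic Y=\Z H$ (Barth and Larsen, see \cite[\S3.2]{laz}).
\item[(E)] If $Y$ is not linear and $\dim Y^\vee=d\le\frac23N$, then $Y$ is a hypersurface in $\P^2$ or $\P^3$, a Segre variety $\P^1\times\P^{d-1}$, the Grassmannian $Gr(2,5)$ or the spinor tenfold \cite{ein}.
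\item[(WH)] If $-K_Y=\iota H$ for an integer $\iota>\frac d2+1$, then $Y$ has Picard number one \cite{wis}. Moreover the Hilbert scheme of lines through a general point $y$ is a smooth, irreducible, non degenerate subvariety of $\P(T_yY)$ of dimension $\iota-2$ \cite[\S\S1--2]{hwang}.
\item[(M)] If in (WH) this subvariety is a Severi variety, then $Y$ is isomorphic to $Gr_L(3,6)$, $Gr(3,6)$, $\mathbb S_6$ or $E_7/P_7$ \cite{mok}.
\item[(IR)] If $Y$ is non degenerate, is a scheme-theoretic intersection of quadrics, and $d>2(N-d)$, then $Y$ is a complete intersection \cite{IR}.
\end{itemize}

\subsection{Tangent spaces and weights}

Let $\hT\subset V\otimes\cO_X$ be the bundle of affine tangent spaces. The Euler sequence
\begin{equation}\label{euler}
0\to\cO_X\to\hT\otimes L\to T_X\to0
\end{equation}
gives $c_1(\hT^*)=K_X+nL$. By (Z1) this class has positive degree on every curve.

The variety $X$ is non degenerate. Indeed, if $\hX\subset e^\perp$ with $e\neq0$, then $e\in\hT_x^\perp=\hT_x$ for all $x$. So $X$ is a smooth cone, hence linear.

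By \cite{toric}, every connected subgroup of $\P\Gl(V)$ preserving $X$ lies in the image of $\Sp(V)$. By \cite{quadrics}, an element $\xi\in\mathfrak{sp}(V)$ is tangent to $\hX$ exactly when the quadric $\omega(\xi x,x)$ vanishes on $\hX$. In particular the quadrics containing $X$ are closed under the Poisson bracket.

Let $T\subset\Sp(V)$ be a non-trivial torus preserving $X$, with character lattice $M$. For a fixed point $x\in X$ we have $V\simeq\hT_x\oplus\hT_x^*$ as $T$-modules. So if $w_0,\dots,w_m$ are the weights of $\hT_x$, then $\pm w_0,\dots,\pm w_m$ are those of $V$, with multiplicities. We always let $w_0$ be the weight of the line $x$ itself.

Choose symplectic coordinates $x_i,y_i$ in which the $x_i$ are local coordinates on $\hX$ at a given point. Near that point $\hX$ is the graph $y_i=\partial\Phi/\partial x_i$ of the function $\Phi=\frac12\sum x_iy_i$, which is homogeneous of degree two in the $x_i$. If the coordinates are $T$-eigenvectors, then $\Phi$ is invariant. At a fixed point $x$ we may arrange that $x=[1,0,\dots,0]$ and $\hT_x=\{y=0\}$. Put $u_i=x_i/x_0$ and $\Phi=x_0^2f(u)$. Then $X$ is parametrised near $x$ by
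\begin{equation}\label{chart}
u\mapsto[\,1,\ u,\ \nabla f(u),\ 2f(u)-u\cdot\nabla f(u)\,],
\end{equation}
and $f$ vanishes to order at least three at $0$. A monomial $u_1^{k_1}\cdots u_m^{k_m}$ can occur in $f$ only if
\begin{equation}\label{monomials}
\textstyle\sum_i k_i(w_i-w_0)=-2w_0.
\end{equation}
Without reference to a torus, a chart \eqref{chart} exists at every point of $X$.

\subsection{Faces of the weight polytope}

Let $\Delta\subset M\otimes\R$ be the convex hull of the weights of $V$. It is centrally symmetric and has dimension $\dim T$. By a face we mean a non-empty proper face. For a face $F$ let $V_F$ be the sum of the weight spaces with weights in $F$, and put
$$
X_F:=X\cap\P(V_F),\qquad U_F:=V_F\oplus V_{-F}.
$$
The space $V_F$ is isotropic, and $\omega$ identifies $V_{-F}$ with $V_F^*$. Part (ii) below is related to the conormal construction of \cite[\S3]{hyperplane}, which is the case $U_F=V$.

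\begin{prop}\label{faces}
For every face $F$ the following hold.
\begin{itemize}
\item[(i)] The projection $V\to V_F$ maps $\hX$ onto $\hX_F$. The variety $X_F$ is smooth and irreducible, it spans $\P(V_F)$, and $\dim X_F\ge\dim F$.
\item[(ii)] If $X_F\ne\P(V_F)$, then $X_F^\vee=X_{-F}$, and $\dim X_F^\vee=\dim X_F$.
\item[(iii)] If $\dim X_F>0$, then $X_F$ has Picard number one or is a Segre variety $\P^1\times\P^k$ with $k\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
Take a one-parameter subgroup $\lambda$ of $T$ whose maximum $a>0$ on $\Delta$ is attained exactly on $F$. The projection of $x\in\hX$ is $\lim_{t\to\infty}t^{-a}\lambda(t)x$, so it lies in $\hX$. Hence $X_F$ is irreducible and spans $\P(V_F)$. It is smooth, being a component of the fixed locus of $\lambda$. Its general point has a non-zero component in each weight space of $V_F$, so the $T$-orbit of that point has dimension $\dim F$. This proves (i).

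The $(-1)$-eigenspace of the finite order element $g=\lambda(e^{\pi i/a})$ is $U_F$, and the sum of its other eigenspaces is $U_F^\perp$. So $X\cap\P(U_F)$ is smooth, with affine tangent spaces $\hT_x\cap U_F$. These are Lagrangian in $U_F$, because
$$\hT_x=(\hT_x\cap U_F)\oplus(\hT_x\cap U_F^\perp).$$
Let $X'$ be the connected component of $X\cap\P(U_F)$ containing $X_F$. Its cone is an irreducible Lagrangian subvariety of $V_F\oplus V_F^*$, stable under scaling either summand. Such a subvariety is the conormal variety of its image in $V_F$, which here is $\hX_F$. If $X_F\ne\P(V_F)$, we get $X'\cap\P(V_{-F})=X_F^\vee\ne\emptyset$. Then $X'$ contains the connected variety $X_{-F}$, so $X_F^\vee=X_{-F}$. Applying (Z1) to both varieties gives (ii).

For (iii) we may assume that $X_F\subset\P(V_F)=\P^N$ is not linear. Let $d$ be its dimension. If $d>\frac23N$, then $N\ge4$, so $2d-N\ge2$ and (BL) applies. Otherwise we use (E), noting that a smooth hypersurface with smooth dual is a quadric.
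\end{proof}

\begin{lem}\label{lines}
Let $v\ne w$ be vertices of $\Delta$. If $w$ is a weight of $\hT_x$ for some $x\in X_v$, then $X$ contains a line joining a point of $X_v$ to a point of $X_w$.
\end{lem}

\begin{proof}
The only points of $\Delta$ in $v+\Z(w-v)$ are $v$ and $w$. So near $x$ the fixed locus of $\ker(w-v)\subset T$ in $X$ is $X\cap\P(V_v\oplus V_w)$. This locus is smooth and has a tangent vector of weight $w-v$ at $x$. Hence it contains a point both of whose components are non-zero. The closure of the orbit of this point is the required line.
\end{proof}

\section{Reductions of a line times a quadric}\label{section_reductions}

We regard $\P^1\times Q_k$ as a subvariety of $\P(A\otimes W)$. Here $A$ is a symplectic plane, $W$ carries a non degenerate symmetric form $\beta$, and the symplectic form is the product of the two.

\subsection{Special subgroups}

\begin{defin}
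A subgroup $\C^*\subset\Sp(V)$ is \emph{special} if its weights on $V$ are $(1,1,0,\dots,0,-1,-1)$.
\end{defin}

\begin{prop}\label{special}
If a special subgroup preserves $X$, then $X$ is a reduction of some $\P^1\times Q_k$.
\end{prop}

\begin{proof}
\emph{Step 1 - the generating function.}
Write $V=V_1\oplus V_0\oplus V_{-1}$. By proposition \ref{faces}(i) the line $\P(V_1)$ lies in $X$. Along it $\hT_x=V_1\oplus\phi(x)$, where $\phi(x)\subset V_0$ is Lagrangian. Take dual coordinates $(x_0,x_1)$ and $(y_0,y_1)$ on $V_1$ and $V_{-1}$, and put $t=x_1/x_0$. Choose symplectic coordinates $(u,p)\in\C^{m-1}\times\C^{m-1}$ on $V_0$ with $\phi(\infty)=\{p=0\}$. Then $\phi(t)=\{p=S(t)u\}$ for general $t$, where $S$ is a symmetric matrix of rational functions and $S(\infty)=0$.

Near a general point of $V_1$ the function $\Phi(x_0,x_1,u)$ is homogeneous of degree two, and by invariance it has degree zero in $(x_0,x_1)$. So it is a quadratic form in $u$, namely $\Phi=\frac12u^TS(t)u$. The cone $\hX$ is the closure of the graph of $d\Phi$.

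\medskip
\emph{Step 2 - writing $S$ as a resolvent.}
This is the symmetric realisation familiar from linear systems theory. For $g,h\in\C[t]^{m-1}$ let $\beta(g,h)$ be the coefficient of $t^{-1}$ in the expansion of $g^TSh$ at infinity. Let $E$ be the quotient of $\C[t]^{m-1}$ by the radical of $\beta$. It has finite dimension $k$, since multiples of a common denominator of $S$ lie in the radical. Multiplication by $t$ induces a self-adjoint operator $\mu$ on $E$, and the constant vectors give a map $j\colon\C^{m-1}\to E$. Comparing expansions at infinity we find
$$
u^TS(t)u'=\beta\big(ju,(t-\mu)^{-1}ju'\big).
$$
The map $j$ is injective: if $ju'=0$, then the linear form $u'\cdot p$ vanishes on $X$. Since $\im j$ generates $E$ under $\mu$,
\begin{equation}\label{observable}
\text{no eigenvector of $\mu$ is orthogonal to $\im j$.}
\end{equation}

\emph{Step 3 - the ambient product.}
Let $\widetilde V$ have symplectic coordinates $(x_0,x_1,\tilde u;y_0,y_1,\tilde p)$ with $\tilde u,\tilde p\in E$. The graph of the differential of $\frac12\beta(\tilde u,(t-\mu)^{-1}\tilde u)$ is given by
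$$
(x_1,\ \tilde u+\mu\tilde p,\ -y_0)=t\,(x_0,\ \tilde p,\ y_1),\qquad 2x_0y_1+\beta(\tilde p,\tilde p)=0.
$$
Its closure is therefore the cone over $\P^1\times Q_k$. Let $I$ be the subspace on which $\tilde p\perp\im j$ and all the other coordinates vanish. Then $I^\perp=\{\tilde u\in\im j\}$, and $I^\perp/I=V$ by means of $\tilde u=ju$ and $p=j^*\tilde p$.

\medskip
\emph{Step 4 - the projection.}
The section $X':=(\P^1\times Q_k)\cap\P(I^\perp)$ consists of the points $(a_0,a_1)\otimes(x,z,y)$ with
$$
(a_1-a_0\mu)z\in\im j,\qquad 2xy+\beta(z,z)=0 .
$$
By \eqref{observable}, $X'$ is disjoint from $\P(I)$, and $a_1-a_0\mu\colon E\to E/\im j$ is surjective for every $(a_0,a_1)\ne0$. Thus $X'$ is a divisor in a $\P^m$-bundle over $\P^1$, and it contains no fibre. Its general fibre is a quadric of rank at least three, for otherwise $y_1$ would vanish on $X$. So $X'$ is integral. The projection from $\P(I)$ is finite on $X'$, and by steps 1 and 2 it maps $X'$ birationally onto $X$. As $X$ is smooth, it is an isomorphism.
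\end{proof}

Suppose that $X_F\subset\P(V_F)$ is a quadric, defined by a form $\beta$ on $W:=V_F$. Use $\beta$ to identify $V_{-F}$ with $W$, and write $x=x_++x_0+x_-$ according to $V=V_F\oplus U_F^\perp\oplus V_{-F}$. By proposition \ref{faces} the quadrics $\beta(x_+,x_+)$ and $\beta(x_-,x_-)$ vanish on $\hX$. So does their Poisson bracket, and therefore
\begin{equation}\label{isotropic}
\beta(x_+,x_+)=\beta(x_+,x_-)=\beta(x_-,x_-)=0\quad\text{on }\hX.
\end{equation}

\begin{cor}\label{segre}
If some $X_F$ is a conic or a Segre variety $\P^1\times\P^l$ with $l\ge1$, then $X$ is a reduction of some $\P^1\times Q_k$.
\end{cor}

\begin{proof}
It suffices to write the symplectic space $U_F$ as $A\otimes W'$ in such a way that the $2\times2$ minors of the $U_F$-component vanish on $\hX$. These minors are the quadrics corresponding to $\mathfrak{so}(W')$. So $\SO(W')$, acting trivially on $U_F^\perp$, then preserves $X$, and its subgroup $\SO_2$ is special.

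For a conic, \eqref{isotropic} forces $x_+$ and $x_-$ to be proportional, so $U_F=\C^2\otimes W$ will do.

For $l=1$ we have $W=A_1\otimes A_2$. By \eqref{isotropic}, $x_+$ and $x_-$ lie in a common subspace $a_1\otimes A_2$ or $A_1\otimes a_2$. Since $X$ is irreducible, one alternative, say the first, holds on all of $\hX$. We take $A=A_1$ and $W'=\C^2\otimes A_2$.

For $l\ge2$ write $V_F=A\otimes E$, so that $U_F=A\otimes W'$ with $W'=E\oplus E^*$. The dual variety $X_{-F}$ is the Segre variety in $\P(A\otimes E^*)$. Hence the minors in $\bigwedge^2E$ and in $\bigwedge^2E^*$ vanish on $\hX$. These two subspaces generate the Lie algebra $\mathfrak{so}(W')$, because $\dim E\ge3$.
\end{proof}

\subsection{Ranks of the reductions}

\begin{prop}\label{ranks}
Let $X$ be a reduction of $\P^1\times Q_{m+c-1}$ of codimension $c$.
\begin{itemize}
\item[(a)] If $c=0$, then $\rk X=\lfloor(m+3)/2\rfloor$.
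\item[(b)] If $c=1$, then $X=B_m$ and $\rk X=\lfloor(m+2)/2\rfloor$.
\item[(c)] If $c\ge2$, then $\rk X\le m/2$.
\end{itemize}
\end{prop}

\begin{proof}
In (a) the connected automorphism group is isogenous to $\mathbf{SL}_2\times\SO_{m+1}$. Assume $c\ge1$. The fibre of $\pi\colon X\to\P^1$ over $[a]$ is the quadric $\beta=0$ in $\P(\mathcal K_a)$, where $\mathcal K_a=\{w\mid a\otimes w\in I^\perp\}$. Since $X$ is irreducible of dimension $m$, every $\mathcal K_a$ has dimension $m+1$. So $\mathcal K$ is the kernel of a surjection $W\otimes\cO\to\cO(1)^{c}$, and the discriminant of $\beta|_{\mathcal K}$ has degree $2c$.

Smoothness of $X$ means that the derivative of $\beta|_{\mathcal K}$ along $\P^1$ has no zero on the singular locus of a fibre. Therefore each singular fibre has corank one and gives a simple zero of the discriminant. In other words, $\pi$ has $2c$ non degenerate critical points, and they lie in distinct fibres.

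A torus acting on $X$ descends to the base, by Blanchard's lemma, and fixes every critical point $x$. If it acts faithfully, then it acts faithfully on $T_xX$, where it multiplies the Hessian of $\pi$ by the character of $T_{\pi(x)}\P^1$. So its dimension is at most $\lfloor m/2\rfloor+1$. If $c\ge2$, it fixes at least four points of $\P^1$. The character is then trivial, which gives (c).

If $c=1$, then $I$ is spanned by a tensor $e_0\otimes i_0+e_1\otimes i_1$, and the $\mathcal K_a$ are the hyperplanes orthogonal to the non-zero vectors of the plane $\langle i_0,i_1\rangle$. There are two singular fibres, so $\beta$ is non degenerate on this plane. By Witt's theorem $I$ is unique up to automorphisms of $\P^1\times Q_m$, and $X=B_m$. The stabiliser of $I$ contains $\SO_2\times\SO_m$, which gives (b).
\end{proof}

\begin{ex}\label{infinitely_many}
Fix $m\ge2$ and $c\ge1$. Let $g\colon A\to\C^2$ be homogeneous of degree $c+1$, defining a covering $\P^1\to\P^1$ with $2c$ distinct branch points. Put $V=(A\otimes\C^m)\oplus\C^2$. Define the Wronskian $J$ by $\omega(g,dg)=J(a)\,\omega_A(a,da)$, and consider the points
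$$
[\,a\otimes w,\ z\,g(a)\,]\in\P(V)\qquad\text{with}\qquad\beta(w,w)+z^2J(a)=0 .
$$
The equation defines a divisor in a $\P^m$-bundle over $\P^1$. This divisor is smooth, as $J$ has simple zeros, and the contact form $\omega(x,dx)$ vanishes on it.

Its map to $\P(V)$ is an embedding. Where $w\ne0$ this is clear, since $a\otimes w$ determines $[a]$. The $2c$ points with $w=0$ go to the distinct branch points of $g$. At each of them the tangent space of the divisor is that of the fibre $\P^m$, which is embedded linearly.

We obtain a smooth Legendrian variety preserved by $\SO_m$, with Euler characteristic $2\chi(Q_{m-1})+(-1)^m2c$. By proposition \ref{special} it is a reduction of a line times a quadric, and the Euler characteristic shows that the codimension is $c$. For $c\ge2$ its rank is therefore $\lfloor m/2\rfloor$. This proves the last assertion of theorem \ref{main_half}.
\end{ex}

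\section{Legendrian varieties of large rank}\label{section_large}

In the rest of the article $T$ has dimension $r=\rk X$. For a vertex $v$ of $\Delta$, the weights of $\hT_x$ do not depend on $x\in X_v$, because $X_v$ is connected. We call them the \emph{weights at $v$} and write $s(v)$ for their sum.

Recall that a linearised line bundle has degree zero on the closure of a non-trivial $\C^*$-orbit if and only if its weights at the two ends agree.

\subsection{Proof of theorem \ref{main_dichotomy}}

Assume that $X$ is not a reduction of any $\P^1\times Q_k$. The argument has four parts. The first one needs only $r\ge3$, and the others use $r\ge4$.

\subsubsection{I.~The canonical class on the faces}

\begin{lem}\label{proportional}
If $r\ge3$, there are a rational number $q$ and a vector $s_0\in M\otimes\R$ such that $D:=K_X+(n-q)L$ is numerically trivial on every $X_F$, and
\begin{equation}\label{sum_of_weights}
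s(v)=qv+s_0\quad\text{for every vertex }v.
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be a facet. By proposition \ref{faces}(iii) and corollary \ref{segre}, $X_F$ has Picard number one. So $c_1(\hT^*)\equiv q_FL$ on $X_F$ for a rational number $q_F$. Adjacent facets share a face of dimension $r-2\ge1$, whose variety contains a curve. Hence $q_F=q$ is independent of $F$.

The weight of $-D$ on $X_v$ is $s(v)-qv$. For an edge $F=[v,w]$, the closure of a general orbit in $X_F$ joins $X_v$ to $X_w$ and has $D$-degree zero. Thus $s(v)-qv=s(w)-qw$, and the edge graph of $\Delta$ is connected.
\end{proof}

\subsubsection{II.~A free line}

Give $M\otimes\R$ the Euclidean structure whose unit ball is the ellipsoid of least volume containing $\Delta$. By John's theorem \cite{john} there are vertices $v_i$ of length one and numbers $c_i>0$ with $\sum c_i\langle v_i,z\rangle^2=|z|^2$ for all $z$. Taking traces gives $\sum c_i=r$. Put $v=v_1$. If we had $|\langle v_i,v\rangle|\ge\frac12$ for all $i$, then
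$$
1\ge c_1+\tfrac14(r-c_1)>1 .
$$
So there is a vertex $w$ of length one with $|v-w|>1$ and $|v+w|>1$. One of $\pm w$, say $w$, is a weight at $v$. Lemma \ref{lines} gives an invariant line $\ell\subset X$ from $X_v$ to $X_w$.

The bundle $\hT|_\ell\subset V\otimes\cO_\ell$ splits equivariantly into line bundles $\cO(-a_i)$ with $a_i\ge0$. The weights of $\cO(-a_i)$ at the two ends differ by $a_i(w-v)$, and both lie in the unit ball. Therefore $a_i\le1$, and by \eqref{euler} the line $\ell$ is free. Moreover $s(w)-s(v)=(\sum a_i)(w-v)$, so $q=\sum a_i$ by \eqref{sum_of_weights}.

Thus $q$ is an integer, and it is positive by (Z1). The deformations of $\ell$ cover $X$, so through every point of $X$ there is a line of anticanonical degree $n-q$.

\subsubsection{III.~The inequality}

Now we use a different Euclidean structure, the one for which
$$
\textstyle\sum_{i=0}^m\langle w_i,z\rangle^2=|z|^2\quad\text{for all }z,
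$$
where $\pm w_0,\dots,\pm w_m$ are the weights of $V$. The computation is modelled on the relative bound for equiangular lines, see \cite{LS}.

Taking traces gives $\sum|w_i|^2=r$. So a longest weight $v$ has $|v|^2\ge r/n$, and it is a vertex. After replacing $v$ by $-v$ if necessary, $\langle s_0,v\rangle\ge0$. Let $w_0=v,w_1,\dots,w_m$ be the weights at $v$. By \eqref{sum_of_weights} and the Cauchy--Schwarz inequality,
$$
0\le(q-1)|v|^2\le\sum_{i=1}^m\langle w_i,v\rangle\le\sqrt{m\,(|v|^2-|v|^4)} .
$$
Hence $|v|^2\big(m+(q-1)^2\big)\le m$, and \eqref{inequality} follows. As $r\ge4$, it gives
$$4(q-1)^2\le m(m-3)<(m-1)^2,$$
so $2q\le m$.

\subsubsection{IV.~The divisor $D$ is trivial}

Put $\iota=n-q$, so that $2\iota\ge n+1$. Suppose $D=K_X+\iota L$ is not nef. The cone theorem gives a rational curve $\Gamma$ with $\iota L\cdot\Gamma<-K_X\cdot\Gamma\le n$. Then $\Gamma$ is a line of anticanonical degree at least $\iota+1$.

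Fix $y\in\Gamma$. The lines through $y$ of anticanonical degree $e$ form a closed subset of $\P(T_yX)=\P^{m-1}$. By deformation theory this set has dimension at least $e-2$ if it is not empty. Taking $e=\iota$ and $e=-K_X\cdot\Gamma$, we get two disjoint non-empty closed sets whose dimensions add up to at least $2\iota-3\ge m-1$. This is impossible.

So $D$ is nef. Since $D-K_X$ is ample, a multiple of $D$ defines a morphism, by the base point free theorem. Take a one-parameter subgroup whose maximum on $\Delta$ is attained only at a vertex $v$. The closure of its general orbit joins $X_v$ to $X_{-v}$, and has $D$-degree zero by \eqref{sum_of_weights}. The morphism contracts these curves, and it also contracts $X_v$. Hence it is constant. So $X$ is Fano, $\Pic X$ has no torsion, and $D=0$. Theorem \ref{main_dichotomy} is proved. \qed

\subsection{Lines through a general point}

Inequality \eqref{inequality} bounds $q$ from above. Here we bound it from below, and no torus is needed. The relation between lines and the cubic form of a Legendrian variety is taken from \cite{LM}; see also \cite{hwangsub} and \cite{ye}.

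\begin{prop}\label{index}
Suppose that $-K_X=(n-q)L$ for an integer $q<m/2$. Then:
\begin{itemize}
\item[(a)] $m\le3q-3$, with equality only for the subadjoint varieties $Gr(3,6)$, $\mathbb S_6$ and $E_7/P_7$;
\item[(b)] $2m\le5q+4$.
\end{itemize}
\end{prop}

\begin{proof}
We have $q\ge1$ by (Z1). By (WH), the lines through a general point $x$ form a smooth, irreducible, non degenerate variety $Z\subset\P^{m-1}$ of dimension $p=m-1-q$. Take a chart \eqref{chart} at $x$ and let $f_3$ be the cubic term of $f$.

\medskip
\emph{Step 1 - the cubic is singular along $Z$, with Hessian of rank $q$.}
Let $\ell$ be the line with direction $[z]\in Z$. It lies in $\P(\hT_x)$, so $\nabla f(tz)=0$ for all small $t$. In particular $\nabla f_3(z)=0$. Along $\ell$ the space $\hT$ is spanned by $x$ and the vectors $(0,e,\Hess f(tz)e,0)$. So the derivative of the Gauss map along $\ell$ at $x$, a linear map $\hT_x\to V/\hT_x$, has the same rank as $\Hess f_3(z)$.

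On the other hand $\ell$ is free, so $\hT|_\ell=\cO^{n-q}\oplus\cO(-1)^q$ by \eqref{euler}. Accordingly there is a frame consisting of $n-q$ constant vectors $c_i$ and $q$ vectors $a_j+tb_j$. The intersection of the spaces $\hT_y$ for $y\in\ell$ has dimension $n-q$. As they are Lagrangian, their span has dimension $n+q$. So the vectors $c_i,a_j,b_j$ are independent, and the derivative has rank $q$.

\medskip
\emph{Step 2 - proof of (a).}
The cubic $f_3$ is non-zero and singular along $Z$, so it vanishes on $\Sec Z$. By (Z2),
\begin{equation}\label{secant}
m-2\ge\dim\Sec Z\ge\tfrac32p+1 ,
\end{equation}
that is, $m\le3q-3$. In the case of equality $Z$ is a Severi variety and (M) applies. The variety $Gr_L(3,6)$ is excluded by $q<m/2$. For the other three, $L$ generates the Picard group and $h^0(L)=2n$, so the embedding is the subadjoint one.

\medskip
\emph{Step 3 - lines on $Z$.}
Suppose that (b) fails, that is, $2p>3q+2$. Then $p\ge q+2$, so $\Pic Z=\Z H$ by (BL). Let $\mathcal N$ be the normal bundle of $Z$; its rank is $q$. By step 1 the Hessian is a non degenerate quadratic form on $\mathcal N(-1)$ with values in $\cO(1)$. Hence $2c_1(\mathcal N)=3qH$. Therefore $q=2h$ is even, $p\ge3h+2$, and
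$$-K_Z=(p+1-h)H.$$
By (WH), the Hilbert scheme $Y\subset\P^{p-1}$ of lines on $Z$ through a general point $z$ is a smooth, irreducible, non degenerate variety of codimension $h$.

\medskip
\emph{Step 4 - the contradiction.}
By step 1, the differentials of the quadrics $\partial f_3/\partial u_i$ span the conormal space of $Z$ at every point. So $Z$ is an open and closed subscheme of their zero scheme. It follows that the scheme $Y$ is defined in $\P(T_zZ)$ by the restrictions of these quadrics, and that these restrictions span the system of quadrics of the second fundamental form of $Z$ at $z$.

Since $\dim Y=p-1-h>2h$, the variety $Y$ is a complete intersection by (IR). Being non degenerate, it lies on at most $h$ independent quadrics. So the image of the second fundamental form of $Z$ has dimension at most $h$, and the tangent variety of $Z$ has dimension at most $p+h<2p$. By (FH) we get $\dim\Sec Z\le p+h<\frac32p$, contrary to \eqref{secant}.
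\end{proof}

\subsection{Proof of theorem \ref{main_seven}}

Let $r\ge7$ and assume that $X$ is not a reduction of any $\P^1\times Q_k$. By theorem \ref{main_dichotomy} we have $-K_X=(n-q)L$ and
\begin{equation}\label{seven}
7(q-1)^2\le m(m-6).
\end{equation}
In particular $m\ge6$ and $2(q-1)<m-3$, so proposition \ref{index} applies.

Part (a) says that $q-1\ge m/3$, and then \eqref{seven} gives $m\ge27$. Part (b) says that $q-1\ge(2m-9)/5$, and then \eqref{seven} gives
$$
0\ge7(2m-9)^2-25m(m-6)=3(m-7)(m-27).
$$
So $m=27$ and $q=10$. Equality holds in part (a), and $X=E_7/P_7$. This variety has rank $7$, which gives the last sentence of the theorem. \qed

\section{Rank greater than half the dimension}\label{section_half}

By proposition \ref{ranks} and example \ref{infinitely_many}, theorem \ref{main_half} is reduced to the following claim: if $n\le2r$ and $X$ is not a reduction of any $\P^1\times Q_k$, then $X=Gr(3,6)$. We make these two assumptions in subsections \ref{rank_two}--\ref{higher_rank} and in the next lemma. Note that $r\ge2$.

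\begin{lem}\label{linear_faces}
If $r\le3$, then $X_F=\P(V_F)$ for every face $F$. Consequently every weight on a face through a vertex $v$ is a weight at $v$, and no two such weights are opposite.
\end{lem}

\begin{proof}
Suppose $X_F\ne\P(V_F)$. We have $\dim V_F\le n\le6$. By proposition \ref{faces}(ii) and (E), $X_F$ is a Segre variety or a hypersurface, and in the latter case it is a quadric. Corollary \ref{segre} leaves only quadrics of dimension at least three. So $\dim U_F^\perp\le2$.

If $U_F^\perp=0$, then $\hX$ is the conormal variety of $\hX_F$. Thus $X=\P^1\times X_F$, which is excluded. So $U_F^\perp$ is a plane. By \eqref{isotropic}, the $\C^*$ with weights $1,0,-1$ on $V_F,U_F^\perp,V_{-F}$ preserves $X$. The weight zero part of $\hT|_{X_F}$ defines a morphism $X_F\to\P(U_F^\perp)=\P^1$. It must be constant; let $[e]$ be its value. For $x\in\hX$ with $x_+\ne0$, the curve $x_++tx_0+t^2x_-$ lies in $\hX$, so $x_0\in\C e$. Then $X$ is degenerate, a contradiction.

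The last statement holds because, for $x\in X_v$, the isotropic space $\hT_x$ contains $V_F$ for all faces $F\ni v$.
\end{proof}

\subsection{Rank two}\label{rank_two}

Here $n$ is $3$ or $4$. By lemma \ref{linear_faces}, $\Delta$ is not a parallelogram. So it is an octagon or a hexagon, and we exclude both.

\medskip
\emph{The octagon.}
Label the vertices cyclically by $v_i$, $i\in\Z/8$. They are all the weights of $V$, each with multiplicity one. The weights at $v_i$ are $v_{i-1},v_i,v_{i+1}$ and exactly one of $v_{i+2}$ and $v_{i-2}$. Call $v_i$ forward or backward accordingly. By lemma \ref{lines}, $v_i$ is forward if and only if $v_{i+2}$ is backward. So both kinds occur, and some forward $v_i$ is followed by a backward $v_{i+1}$. These two vertices have the same weights. Hence $\hT$ has degree zero on the line $X_{[v_i,v_{i+1}]}$, contrary to (Z1).

\medskip
\emph{The hexagon.}
Name the vertices $a,-c,b,-a,c,-b$ in cyclic order and put $\sigma=a+b+c$. The vectors $b+c$, $a+c$, $a+b$ are alternate sides of the hexagon, so
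$$
\alpha(b+c)+\beta(a+c)+\gamma(a+b)=0\quad\text{for some }\alpha,\beta,\gamma>0 .
$$
The vector $c$ is proportional to $a+b$ if and only if $\alpha=\beta$, and symmetrically for $a$ and $b$. In particular $\sigma=0$ if and only if $\alpha=\beta=\gamma$.

The weights at a vertex $v$ are $v$, its two neighbours and, if $n=4$, one more weight $e_v\in\{e,-e\}$, where $\pm e$ is the remaining pair of weights of $V$. For an edge $F=[v,w]$, the subgroup $\ker(w-v)^0$ fixes the connected variety $X_F$ pointwise. So the weights at $v$ and at $w$ agree modulo $\R(w-v)$. For the edge $[a,-b]$ this is the congruence of multisets
\begin{equation}\label{edge}
\{-c,\ e_a\}\equiv\{c,\ e_{-b}\}\mod\R(a+b).
\end{equation}
If $n=3$, the terms $e_v$ are absent, and these congruences force $\sigma=0$. Then $\ker(a)^0$ is special, which proposition \ref{special} excludes. So $n=4$.

Suppose first that $\sigma=0$. If $e$ is a multiple of a vertex $v$, possibly zero, then $\ker(v)^0$ is special. Otherwise \eqref{edge} and its analogues show that all the $e_v$ are equal, say to $e$. Choose a metric in which $\Delta$ is a regular hexagon with vertices of length one, and a vertex $v$ with $\langle e,v\rangle<0$. The functional $-\langle v,\cdot\rangle$ turns \eqref{monomials} at $v$ into
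$$
\tfrac12k_1+\tfrac12k_2+\big(1-\langle e,v\rangle\big)k_3=2 .
$$
Together with $k_1+k_2+k_3\ge3$ this forces $k_3=0$. So $\partial f/\partial u_3=0$, and $X$ is degenerate by \eqref{chart}, a contradiction.

Suppose now that $\sigma\ne0$. Permute $a,b,c$ so that $\alpha$ differs from both $\beta$ and $\gamma$, and so that it is the largest if all three are distinct. By \eqref{edge}, $e_a\equiv c\equiv\sigma$ modulo $\R(a+b)$. In the same way $e_a\equiv\sigma$ modulo $\R(a+c)$. Hence $e_a=\sigma$.

If $\beta=\gamma$, then $b+c$ and $\sigma$ are multiples of $a$, so $\ker(a)^0$ is special. Otherwise we use \eqref{monomials} at $a$. The vectors $w_i-w_0$ are $b+c$, $-(a+c)$ and $-(a+b)$, so the solutions are
$$
(k_1,k_2,k_3)=(1,1,1)+t\,(-\alpha,\beta,\gamma),
$$
and the $k_i$ must be non-negative integers. If $t>0$, then $t\alpha=1$ and $0<t\beta<1$. If $t<0$, then $t\beta=t\gamma=-1$. Neither is possible. So $f$ is a multiple of $u_1u_2u_3$ and $X=\P^1\times Q_2$, which is again excluded.

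\subsection{Rank three}

Let $2k$ be the number of vertices of $\Delta$, so that $3\le k\le n\le6$. By lemma \ref{linear_faces}, each vertex shares a face with at most $k-1$ others. Thus at most $k(k-1)$ pairs of vertices lie on a common face. A triangulation of the boundary of $\Delta$ without new vertices has $6(k-1)$ edges. Each of them is such a pair, and there are further pairs unless every facet is a triangle.

It follows that $k=n=6$, all facets are triangles, and each vertex has five neighbours. So $\Delta$ is combinatorially an icosahedron. The vertices $v$ and $-v$ have no common neighbour, so they are antipodal in its graph.

The weights at $v$ are $v$ and its five neighbours. Hence $s(-v)=-s(v)$, and $s_0=0$ in lemma \ref{proportional}. By \eqref{sum_of_weights}, the neighbours of $v$ add up to $(q-1)v$. So the adjacency matrix of the icosahedron has the rational eigenvalue $q-1$ on functions which are odd under the antipodal map. But its eigenvalues on odd functions are $\pm\sqrt5$. Therefore $r\ne3$.

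\subsection{Higher rank}\label{higher_rank}

Let $r\ge4$. By theorem \ref{main_dichotomy} we have $-K_X=(n-q)L$ with $2q\le m$. Since $n\le2r$, inequality \eqref{inequality} gives $(q-1)^2\le m$.

If $2q<m$, then proposition \ref{index}(a) gives $2q<m\le3(q-1)\le3\sqrt m$. Hence $q\ge4$ and $9\le m\le9$. So equality holds in that proposition, and $X=Gr(3,6)$.

If $2q=m$, then $(q-1)^2\le2q$ gives $q\le3$, while \eqref{inequality} rules out $q=1$. Two cases remain.

For $(m,q)=(4,2)$, the pair $(X,L)$ is a del Pezzo fourfold. These have degree at most $6$ and $h^0(L)=L^4+3\le9$, see \cite{fujita}. But $X$ spans $\P^9$.

For $(m,q)=(6,3)$, we have $-K_X=4L$ and $h^0(L)\ge14$. A Fano sixfold of index $4$ has Picard number one or is $\P^3\times\P^3$ \cite{wis}. The only Legendrian products are the $\P^1\times Q_k$ \cite[cor.~6]{LM}, so the Picard number is one. The genus of $X$ is $h^0(L)-5\ge9$, and by Mukai's classification \cite{mukai} the only such sixfold is $Gr_L(3,6)$. Its automorphism group has rank $3$, contrary to $r\ge4$.

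This completes the proof of theorem \ref{main_half}. \qed

\subsection{Some comments}

Theorem \ref{main_half} can be read in terms of the complexity $m-\rk X$, which is zero in the toric case.

\begin{cor}
A smooth non-linear Legendrian variety of complexity $d$ has dimension at most $2d+3$, with equality only for $\P^1\times Q_{2d+2}$. Those of complexity one and dimension at least three are $B_3$, $B_4$, $\P^1\times Q_3$ and $\P^1\times Q_4$. \qed
\end{cor}

We have not proved conjecture \ref{conjecture} when $r\in\{4,5,6\}$ and $m\ge2r$. By theorem \ref{main_dichotomy}, it would follow from a statement with no torus in it: that every smooth non-linear Legendrian variety with $-K_X=\iota L$ and $\iota>n/2$ is a reduction of a subadjoint variety.

\end{document}
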